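\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\DeclareMathOperator\E{E}
\let\P\relax
\DeclareMathOperator\P{P}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\bP{\mathbb P}
\newcommand\bE{\mathbb E}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cX{\mathcal X}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\ii[1]{\llbracket #1\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{application}{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

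\begin{document}

\title{Random Markov property with states and sharp limit theorems for random walks in dynamic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Allasia, Baldasso, Blondel and Teixeira studied random walks in dynamic random environments that possess a field of renewal points with correlations decaying like $r^{-\alpha}$. They proved a law of large numbers for $\alpha>1$ and a central limit theorem for $\alpha>2$. We lower these thresholds to $\alpha>0$ and $\alpha>1$, which are optimal, and obtain a functional limit with non-degenerate covariance. We also allow the field to carry an arbitrary state, so that the environment never has to renew. This gives annealed invariance principles, in every dimension and with no perturbative assumption, on Markov environments with a spectral gap (such as the East model), on finitary factors of i.i.d.\ fields and on Gaussian fields.
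\end{abstract}

\section{Introduction}\label{s:intro}

A random walk in a dynamic random environment is expected to be diffusive when the environment mixes fast enough in time. The obstacle to proving this is that the walk does not sit at a typical point. It might favor precisely those rare regions where the environment remembers its past.

There are two classical ways around this obstacle. One is to build regeneration times, as Sznitman and Zerner \cite{SZ} did in i.i.d.\ environments. The other is to assume that mixing is uniform over the past, as in the cone-mixing condition of Comets and Zeitouni \cite{CZ}. Many natural environments are neither independent nor uniformly mixing.

For such environments, Allasia, Baldasso, Blondel and Teixeira \cite{ABBT} introduced the \emph{Random Markov Property}. It asks for a field $\eta\in\{0,1\}^{\Z^{d+1}}$ such that the future of the environment is independent of its past at the points where $\eta=1$. If $\eta$ decouples at rate $r^{-\alpha}$, they obtain a law of large numbers for $\alpha>1$ and a central limit theorem for $\alpha>2$. They leave open the central limit theorem on the East model, on finitary factors of i.i.d.\ fields and on Gaussian fields.

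In this paper we improve their theorem in two directions. First, we reach the optimal exponents. In fact the central limit theorem holds as soon as the decoupling rate is summable. Second, we let $\eta$ take values in any measurable space, and let the future depend on the past through the value of $\eta$. Every Markov environment has this weaker property. As applications, we answer the three questions just mentioned.

Our strategy uses no decomposition into i.i.d.\ pieces. The conditional probability of an event concerning the distant future of the walk is a martingale. At the points marked by $\eta$, this martingale is a function of $\eta$. The marked points where this function lies below its median therefore form a set that has positive density and decouples, with bounds that do not depend on the event. A renormalization shows that the walk soon hits this set, and optional stopping bounds the martingale from above. The points above the median give the matching lower bound. In this way the increments of the walk inherit the mixing rate of $\eta$.

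The rest of this section contains the definitions and the results. Section~\ref{s:formal} constructs the walk. Section~\ref{s:traps} presents the renormalization. In Section~\ref{s:mixing} we carry out the argument with medians and prove the main theorem. Section~\ref{s:examples} contains the applications and the examples showing optimality, and Section~\ref{s:open} lists some open problems.

\subsection{Notation}

We write $\N=\{0,1,\dots\}$ and $\ii{a,b}=[a,b]\cap\Z$. Points of $\Z^{d+1}$ are written $z=(x,t)$, with $x\in\Z^d$ and $t\in\Z$. The sup norm is $|\cdot|$, and $B(x,r)$ is the closed lattice ball for this norm. The letter $C$ denotes finite constants that may change from line to line.

\subsection{Random walk in dynamic random environment}

Fix $d,R\geqslant1$ and a measurable space $S$. The environment is a random field $\omega\in S^{\Z^{d+1}}$, defined under a probability measure $\P$. For $s\in S$, let $p(s,\cdot)$ be a probability on $\ii{-R,R}^d$, measurable in $s$. Given $\omega$, the walk is the Markov chain with $X_0=0$ and
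\[
\P^\omega(X_{t+1}=x+y\mid X_t=x)=p(\omega_{(x,t)},y).
\]
We always assume \emph{uniform ellipticity}: for some $\kappa>0$,
\begin{equation}\label{e:ell}
p(s,y)\geqslant\kappa\qquad\text{for all }s\in S,\ y\in\ii{-1,1}^d .
\end{equation}
The annealed law is denoted by $\bP$. We set
\[
Z_t=(X_t,t),\qquad \xi_t=X_{t+1}-X_t,\qquad \xi^{(t)}=(\xi_t,\xi_{t+1},\dots).
\]
Thus $\xi^{(t)}$ belongs to $\cX=(\ii{-R,R}^d)^{\N}$. The shift on $\cX$ is called $\vartheta$.

\subsection{The field $\eta$: Random Markov Property and decoupling}

Let $\cE$ be a measurable space and $\cE_\star\subseteq\cE$ a measurable subset. Let $\eta\in\cE^{\Z^{d+1}}$ be a random field on the same probability space as $\omega$. We say that $z$ is \emph{marked} if $\eta_z\in\cE_\star$.

\begin{assumption}\label{a:eta}
The law of $(\omega,\eta)$ is invariant under the translations of $\Z^{d+1}$, and $q:=\P(\eta_0\in\cE_\star)>0$.
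\end{assumption}

Define the cones $C_z^\pm=z+\{(x,t):|x|\leqslant \pm Rt\}$ and the $\sigma$-algebras
\[
\cF_z^-=\sigma\big((\omega_w,\eta_w):w\in C_z^-\big),\qquad \cF_z^+=\sigma\big(\omega_w:w\in C_z^+\big).
\]

\begin{definition}[Random Markov Property with states]\label{d:rmp}
This property holds if, for every $z$ and every bounded $\cF_z^+$-measurable $W$,
\[
\E[W\mid\cF_z^-]=\E[W\mid\eta_z]\qquad\text{a.s.\ on }\{\eta_z\in\cE_\star\}.
\]
\end{definition}

The Random Markov Property of \cite{ABBT} is the special case $\cE=\{0,1\}$, $\cE_\star=\{1\}$. The proofs only use the following consequence of Definition~\ref{d:rmp} (see Lemma~\ref{l:along}). We state it separately because it is easier to check in some examples.

\begin{definition}[Random Markov Property along the walk]\label{d:along}
This property holds if $X$ is adapted to a filtration $(\cG_t)_{t\in\N}$ with the following feature. For every bounded measurable $F:\cX\to\R$ there is a measurable $\Phi_F:\cE\to\R$ such that, for all $t\in\N$,
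\begin{equation}\label{e:along}
\bE[F(\xi^{(t)})\mid\cG_t]=\Phi_F(\eta_{Z_t})\qquad\text{a.s.\ on }\{\eta_{Z_t}\in\cE_\star\}.
\end{equation}
\end{definition}

We do not require $\eta_{Z_t}$ to be $\cG_t$-measurable. If $F$ takes values in $[0,1]$, we truncate $\Phi_F$ so that it does too.

A \emph{box} is a product of $d+1$ integer intervals. Its spatial diameter is the largest length of the first $d$ intervals, and its height is the length of the last one. The separation of two boxes is the distance between their time intervals.

\begin{definition}[Decoupling property]\label{d:dec}
Let $(\eps(r))_{r\geqslant1}$ be non-negative and non-increasing. We say that $\eta$ \emph{decouples at rate $\eps$} if the following holds for every integer $r\geqslant1$. Given two boxes with spatial diameters at most $(2R+1)r$, heights at most $r$ and separation at least $r$, and events $A_1,A_2$ determined by $\eta$ in the respective boxes,
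\[
\P(A_1\cap A_2)\leqslant\P(A_1)\P(A_2)+\eps(r).
\]
\end{definition}

The $\alpha$-decoupling property of \cite{ABBT} is the case $\eps(r)=Cr^{-\alpha}$.

\subsection{Main results}

\begin{theorem}\label{t:main}
Suppose that \eqref{e:ell} and Assumption~\ref{a:eta} hold, that the Random Markov Property holds with states (or merely along the walk), and that $\eta$ decouples at rate $\eps$.
\begin{enumerate}
\item Law of large numbers. If $\sum_r\eps(r)/r<\infty$, there is a deterministic $v\in\R^d$ such that $X_t/t\to v$, $\bP$-almost surely.
\item Functional central limit theorem. If $\sum_r\eps(r)<\infty$, then under $\bP$ the processes
\[
\Big(\frac{X_{\lfloor nt\rfloor}-ntv}{\sqrt n}\Big)_{t\in[0,1]}
\]
converge in distribution, in the Skorokhod topology, to a centered Brownian motion with positive definite covariance matrix.
\item Mixing rate. If $\eps(r)\leqslant Cr^{-\alpha}$ with $\alpha>0$, then
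\[
|\bP(A\cap B)-\bP(A)\bP(B)|\leqslant Cn^{-\alpha}
\]
for all $t,n\geqslant1$, $A\in\sigma(\xi_s:s<t)$ and $B\in\sigma(\xi_s:s\geqslant t+n)$.
\end{enumerate}
\end{theorem}

In particular, under the hypotheses of the main theorem of \cite{ABBT}, the law of large numbers holds for $\alpha>0$ and the central limit theorem for $\alpha>1$. Those hypotheses include the condition that $\eta_z=1$ forces $\omega_z$ to take a fixed value, which we do not need. The next result shows that the thresholds are optimal, even within the framework of \cite{ABBT}.

\begin{theorem}\label{t:sharp}
Let $\eps:\N\to(0,1]$ be convex and decrease to $0$, with $\sum_r\eps(r)=\infty$. For every $d$ there is a model satisfying \eqref{e:ell}, Assumption~\ref{a:eta} and Definition~\ref{d:rmp}, with $\cE=\{0,1\}$, $\cE_\star=\{1\}$ and $\omega_z=0$ whenever $\eta_z=1$, in which $\eta$ decouples at rate $\eps$ and $(X_n-x_n)/\sqrt n$ is not tight for any deterministic sequence $(x_n)$. For $\eps\equiv1$, there is such a model in which $X_n/n$ has a non-constant limit.
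\end{theorem}

The proof of Theorem~\ref{t:main} has two parts. Proposition~\ref{p:hit} bounds the probability that the walk avoids a set of traps defined from $\eta$, uniformly in the choice of the traps. It uses decoupling and ellipticity, but no Markov property. Proposition~\ref{p:mix} combines this bound with the Random Markov Property to show that the increments mix.

\paragraph{Relations to previous work}
The closest work is \cite{ABBT}. Our renormalization is adapted from Section 4 of that paper, which in turn builds on \cite{BHT}. The difference is that our traps depend on a test function and are only available on a Cantor-like set of times. Controlling a harmonic function by hitting one of its level sets is a classical idea from regularity theory \cite{KS}, and iterated medians are a known device in statistics \cite{RB}.

For Markov environments with a spectral gap, limit theorems were proved in a perturbative regime in \cite{ABF}. Outside that regime, the law of large numbers was known for $d=1$ \cite{BHT,Allasia}. To our knowledge, under a spectral gap alone, the law of large numbers for $d\geqslant2$ and the central limit theorem for any $d$ are new.

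Several other results are not contained in ours. The one-dimensional theorems of \cite{BHT,Allasia} need no Markov property. The papers \cite{AHR,RV,BV} assume various forms of uniform mixing. Quenched theorems for weak interaction are proved in \cite{DKL,BK}. Slowly mixing conservative environments require other methods, for which we refer to \cite{CP} and the references there.

\section{Formal construction}\label{s:formal}

Let $(U_t)_{t\in\N}$ be i.i.d.\ uniform variables on $[0,1]$, and let $\bP$ be the product of $\P$ and their law. Choose a measurable $g:S\times[0,1]\to\ii{-R,R}^d$ such that $g(s,U_0)$ has law $p(s,\cdot)$. The walk is defined by $X_0=0$ and $\xi_t=g(\omega_{Z_t},U_t)$. Conditionally on $(\omega,\eta)$, it has law $\P^\omega$.

An \emph{allowed path} is a sequence $\gamma=(\gamma_0,\dots,\gamma_t)$ with $\gamma_0=0$ and steps in $\ii{-R,R}^d$. We write $\{X\sim\gamma\}$ for the event that $X_s=\gamma_s$ for all $s\leqslant t$.

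\begin{lemma}\label{l:along}
Under Assumption~\ref{a:eta}, the Random Markov Property with states implies the Random Markov Property along the walk.
\end{lemma}

\begin{proof}
Let $\cG_t$ be generated by the events $A\cap\{X\sim\gamma\}$, where $\gamma$ is an allowed path with $t$ steps, $z=(\gamma_t,t)$ and $A\in\cF_z^-$. This is a filtration, because $C_z^-\subseteq C^-_{z+(y,1)}$ when $|y|\leqslant R$.

Given $F$, let $W_0=\E^\omega[F(\xi^{(0)})]$ and let $W_z$ be the same function of $\omega_{z+\cdot}$. Then $W_z$ is $\cF_z^+$-measurable. By translation invariance, $\E[W_z\mid\eta_z]=\Phi_F(\eta_z)$ for a function $\Phi_F$ that does not depend on $z$. For $\gamma,z,A$ as above, $\P^\omega(X\sim\gamma)$ is $\cF_z^-$-measurable. The Markov property under $\P^\omega$ therefore gives
\[
\bE\big[\one_A\one_{X\sim\gamma}F(\xi^{(t)})\big]=\E\big[\one_A\P^\omega(X\sim\gamma)W_z\big]=\bE\big[\one_A\one_{X\sim\gamma}\E[W_z\mid\cF_z^-]\big].
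\]
Hence $\bE[F(\xi^{(t)})\mid\cG_t]=\E[W_z\mid\cF_z^-]$ on $\{Z_t=z\}$. This equals $\Phi_F(\eta_z)$ when $z$ is marked.
\end{proof}

\section{Hitting traps}\label{s:traps}

In this section we assume \eqref{e:ell}, Assumption~\ref{a:eta}, and decoupling at a rate $\eps$ that tends to $0$.

\subsection{Thick sets of times}

Define the scales and time intervals
\[
L_k=9^k,\qquad I_k(t)=\ii{t,t+L_k-1}.
\]

\begin{definition}
A set $J\subseteq\Z$ is \emph{$0$-thick at $t$} if $t\in J$. It is \emph{$(k+1)$-thick at $t$} if it is $k$-thick at $t+iL_k$ for at least five indices $i\in\ii{0,8}$.
\end{definition}

Being $k$-thick at $t$ depends only on $J\cap I_k(t)$. It is preserved when $J$ is enlarged, and it holds for $J=I_k(t)$. The reason for the definition is the following lemma.

\begin{lemma}\label{l:median}
Given real numbers $(m_s)_{s\in I_k(t)}$, there is a number $c$ among them such that $\{s:m_s\leqslant c\}$ and $\{s:m_s\geqslant c\}$ are both $k$-thick at $t$.
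\end{lemma}

\begin{proof}
For $k=0$ take $c=m_t$. To pass from $k$ to $k+1$, let $c_i$ be the number obtained for $I_k(t+iL_k)$, and let $c$ be the median of $c_0,\dots,c_8$. At least five indices satisfy $c_i\leqslant c$. For each of them, $\{s:m_s\leqslant c\}$ contains $\{s:m_s\leqslant c_i\}$, so it is $k$-thick at $t+iL_k$. The other set is treated symmetrically.
\end{proof}

A \emph{trap system} is a random set of the form
\[
\Sigma=\{z\in\Z^{d+1}:\eta_z\in\cE_z\},
\]
where the $\cE_z\subseteq\cE$ are deterministic measurable sets, which may depend on $z$ in any way. Fix $\ell\in\N$. A time $t$ is \emph{$\ell$-active} if every ball $B(x,\ell)\subseteq\Z^d$ contains a point $x'$ with $\P((x',t)\in\Sigma)\geqslant q/2$. The pair $(\Sigma,t)$ is \emph{$k$-admissible} if the set of $\ell$-active times, which is deterministic, is $k$-thick at $t$.

\begin{proposition}\label{p:hit}
For every $\ell\in\N$ there is a sequence $(\delta_k)_{k\in\N}$ such that, for every $k$-admissible pair $(\Sigma,t)$ with $0\leqslant t\leqslant L_{k+1}$,
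\begin{equation}\label{e:hit}
\bP\big(Z_s\notin\Sigma\text{ for all }s\in I_k(t)\big)\leqslant\delta_k.
\end{equation}
Moreover, for every $\theta\in(0,1)$ there is $C$ such that, for all $k$,
\begin{equation}\label{e:delta}
\delta_k\leqslant C\Big(\theta^k+\sum_{j<k}\theta^{k-j}\eps(L_j)\Big).
\end{equation}
In particular, $\delta_k\to0$.
\end{proposition}

The rest of the section proves this proposition. We will use the following observation several times. Let $(\Sigma,t)$ be $(k+1)$-admissible. Keeping the first, third and fifth of the five indices in the definition, we find times $t_1<t_2<t_3$ such that
\begin{equation}\label{e:three}
\begin{gathered}
\text{each $(\Sigma,t_j)$ is $k$-admissible,}\qquad t_3\geqslant t+4L_k,\\
\text{the intervals $I_k(t_j)$ lie in $I_{k+1}(t)$, at mutual distances at least $L_k$.}
\end{gathered}
\end{equation}

\subsection{Finding traps on intervals}

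Let $u_k$ be the supremum, over $x\in\Z^d$ and $k$-admissible pairs $(\Sigma,t)$, of the probability that $B(x,\ell)\times I_k(t)$ contains no point of $\Sigma$.

\begin{lemma}\label{l:rod}
We have $u_k\to0$.
\end{lemma}

\begin{proof}
By definition $u_0\leqslant1-q/2$, and \eqref{e:three} gives $u_{k+1}\leqslant u_k$. When $L_k\geqslant\ell$, decoupling the boxes $B(x,\ell)\times I_k(t_j)$, $j=1,2$, gives $u_{k+1}\leqslant u_k^2+\eps(L_k)$. So the limit $u$ satisfies $u<1$ and $u\leqslant u^2$, which forces $u=0$.
\end{proof}

\subsection{Probability of avoiding the traps}

Only $\eta$ is assumed to decouple, so we first remove the dependence on $\omega$. Fix a realization of $\Sigma$. Consider all ways of assigning to each site of $\Z^{d+1}$ a jump distribution on $\ii{-R,R}^d$ that gives mass at least $\kappa$ to each point of $\ii{-1,1}^d$. Let $h_k(x,t)$ be the supremum, over these assignments, of the probability that the walk started from $(x,t)$ avoids $\Sigma$ at all times of $I_k(t)$. It is a function of the restriction of $\Sigma$ to the finite set $B(x,RL_k)\times I_k(t)$.

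Let $k_0\geqslant1$ be an integer, to be chosen in Section~\ref{sss:trigger}. For $k\geqslant k_0$ set
\[
\chi_k=\big(1-\kappa^{L_{k_0}}\big)^{2^{k-k_0}},
\]
so that $\chi_{k+1}=\chi_k^2$. We call $(x,t)$ \emph{$k$-bad} if $h_k(x',t)>\chi_k$ for some $x'\in B(x,L_k/3)$. This event is determined by $\eta$ in $B(x,(R+\frac13)L_k)\times I_k(t)$, a box of spatial diameter at most $(2R+1)L_k$. Let $b_k$ be the supremum of its probability over $x$ and over $k$-admissible pairs $(\Sigma,t)$.

\subsubsection{Renormalization argument}

Set $N=(27(R+1))^d$ and $K=3N^2$. A ball of radius $(R+1)L_{k+1}$ in $\Z^d$ can be covered by $N$ balls of radius $L_k/3$. We claim that, for $k\geqslant k_0$,
\begin{equation}\label{e:rec}
b_{k+1}\leqslant K\big(b_k^2+\eps(L_k)\big).
\end{equation}

Let $(\Sigma,t)$ be $(k+1)$-admissible and take $t_1,t_2,t_3$ as in \eqref{e:three}. Let $x_1,\dots,x_N$ be the centers of a cover of $B(x,(R+1)L_{k+1})$. A walk started at time $t$ in $B(x,L_{k+1}/3)$ stays in the covered ball throughout $I_{k+1}(t)$.

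Suppose that, for two values of $j$, none of the points $(x_i,t_j)$, $i\leqslant N$, is $k$-bad. By the Markov property at these two times, such a walk avoids $\Sigma$ with probability at most $\chi_k^2=\chi_{k+1}$, whatever the jump distributions. So $(x,t)$ is not $(k+1)$-bad.

Consequently, if $(x,t)$ is $(k+1)$-bad, there are $k$-bad points $(x_i,t_j)$ and $(x_{i'},t_{j'})$ with $j<j'$. There are $3N^2$ choices of indices. By the decoupling property with $r=L_k$, each choice has probability at most $b_k^2+\eps(L_k)$. This proves \eqref{e:rec}.

\subsubsection{Triggering}\label{sss:trigger}

Using Lemma~\ref{l:rod}, choose $k_0\geqslant1$ such that
\begin{equation}\label{e:k0}
L_{k_0-1}\geqslant\ell,\qquad u_{k_0-1}\leqslant\frac1{2K},\qquad\eps(L_{k_0})\leqslant\frac1{4K^2}.
\end{equation}
Let $(\Sigma,t)$ be $k_0$-admissible, and take $t_3$ from \eqref{e:three} with $k=k_0-1$. Suppose that $B(x,\ell)\times I_{k_0-1}(t_3)$ contains a point $(y,s)$ of $\Sigma$. For $x'\in B(x,L_{k_0}/3)$ we have
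\[
|y-x'|\leqslant3L_{k_0-1}+\ell\leqslant4L_{k_0-1}\leqslant s-t<L_{k_0}.
\]
So $(x',t)$ is joined to $(y,s)$ by a path with steps in $\ii{-1,1}^d$. The walk follows this path with probability at least $\kappa^{L_{k_0}}$, and hence $(x,t)$ is not $k_0$-bad. This shows that $b_{k_0}\leqslant u_{k_0-1}\leqslant1/(2K)$.

\subsubsection{Induction}

By \eqref{e:rec} and \eqref{e:k0}, the bound $b_k\leqslant1/(2K)$ propagates to all $k\geqslant k_0$. Thus $b_{k+1}\leqslant b_k/2+K\eps(L_k)$, which implies $b_k\to0$. Given $\theta\in(0,1)$, we then have $Kb_k\leqslant\theta$ for all large $k$, and \eqref{e:rec} becomes
\[
b_{k+1}\leqslant\theta b_k+K\eps(L_k).
\]
Iterating shows that $b_k$ satisfies a bound of the form \eqref{e:delta}. So does $\chi_k$, which decays doubly exponentially.

Set $\delta_k=\chi_k+Nb_k$ for $k\geqslant k_0$, and $\delta_k=1$ for $k<k_0$. If $0\leqslant t\leqslant L_{k+1}$, then $X_t\in B(0,RL_{k+1})$. For $k\geqslant k_0$, cover this ball by $N$ balls $B(x_i,L_k/3)$. With probability at least $1-Nb_k$, none of the points $(x_i,t)$ is $k$-bad. In that case, conditionally on $(\omega,\eta)$, the walk avoids $\Sigma$ during $I_k(t)$ with probability at most $\chi_k$. This gives \eqref{e:hit} and completes the proof of Proposition~\ref{p:hit}. \qed

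\section{Mixing of the increments}\label{s:mixing}

We now work under the hypotheses of Theorem~\ref{t:main}, with $\sum_r\eps(r)/r<\infty$. By Lemma~\ref{l:along}, we may use Definition~\ref{d:along}. Let $(\delta_k)$ be given by Proposition~\ref{p:hit} with $\ell=0$, and set
\[
\Delta(n)=\frac{12}q\sum_{i\geqslant k}\delta_i\qquad\text{for }L_k\leqslant n<L_{k+1}.
\]
Since $\eps$ is non-increasing, $\sum_j\eps(L_j)<\infty$. By \eqref{e:delta}, $\sum_k\delta_k<\infty$, so $\Delta(n)\to0$.

\subsection{Comparison with medians}

Let $\varphi:\cE\to[0,1]$ be measurable. A \emph{median} of $\varphi$ is a number $m\in[0,1]$ such that
\[
\P\big(\eta_0\in\cE_\star,\ \varphi(\eta_0)\leqslant m\big)\geqslant\frac q2\qquad\text{and}\qquad\P\big(\eta_0\in\cE_\star,\ \varphi(\eta_0)\geqslant m\big)\geqslant\frac q2.
\]
Such a number exists: take a median of $\varphi(\eta_0)$ conditioned on $\eta_0\in\cE_\star$.

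\begin{lemma}\label{l:comp}
Let $(M_t)_{0\leqslant t\leqslant n}$ be a $[0,1]$-valued $(\cG_t)$-submartingale. Suppose that $M_t=\varphi_t(\eta_{Z_t})$ a.s.\ when $Z_t$ is marked, where $\varphi_t:\cE\to[0,1]$ is measurable with median $m_t$. Let $c\in[0,1]$, and suppose that $J=\{t\in\ii{0,n}:m_t\leqslant c\}$ is $k$-thick at some $t_0\in\ii{0,L_{k+1}}$. Then
\[
\bE[(M_s-c)^+]\leqslant\delta_k\qquad\text{for all }s\leqslant t_0.
\]
\end{lemma}

\begin{proof}
Define a trap system by $\cE_{(x,t)}=\cE_\star\cap\{\varphi_t\leqslant c\}$ for $t\in J$, and $\cE_{(x,t)}=\emptyset$ otherwise. By translation invariance every $t\in J$ is $0$-active, so $(\Sigma,t_0)$ is $k$-admissible. Let $A$ be the event that the walk avoids $\Sigma$ during $I_k(t_0)$. Then $\bP(A)\leqslant\delta_k$.

Let $\tau$ be the first $t\in\ii{s,n}$ with $M_t\leqslant c$, or $\tau=n$ if there is none. Since $Z_t\in\Sigma$ implies $M_t\leqslant c$, we have $M_\tau\leqslant c+\one_A$ almost surely. By optional stopping,
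\[
M_s\leqslant\bE[M_\tau\mid\cG_s]\leqslant c+\bP(A\mid\cG_s),
\]
and the lemma follows.
\end{proof}

We also need to pass from expectations back to medians. If a random variable $M$ equals $\varphi(\eta_0)$ when $0$ is marked, and $m$ is a median of $\varphi$, then $\bP(M\geqslant m)\geqslant q/2$. Hence, for every $c$,
\begin{equation}\label{e:back}
m\leqslant c+\frac2q\,\bE[(M-c)^+].
\end{equation}

\subsection{Loss of memory}

\begin{proposition}\label{p:mix}
For every $k\in\N$ and every measurable $f:\cX\to[0,1]$, there is $c\in[0,1]$ such that, for all $n\in\N$ and $A\in\sigma(\xi_s:s<n)$,
\[
\Big|\bE\big[\one_A\big(f(\xi^{(n+L_k)})-c\big)\big]\Big|\leqslant\frac12\Delta(L_k).
\]
\end{proposition}

\begin{proof}
Write $L=L_k$. We first treat $n<L$, and then reach larger $n$ one scale at a time.

\emph{Step 1: choice of $c$.} Let $m_j$ be a median of $\Phi_{f\circ\vartheta^j}$. Let $c$ be given by Lemma~\ref{l:median} for the numbers $(m_{L-1-s})_{s\in I_k(0)}$. Fix $n<L$ and consider the martingale
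\[
M_t=\bE[f(\xi^{(n+L)})\mid\cG_t],\qquad0\leqslant t\leqslant n+L.
\]
By \eqref{e:along}, when $Z_t$ is marked, $M_t$ is a function of $\eta_{Z_t}$ with median $m_{n+L-t}$. For $t=n+1+s$ this median is $m_{L-1-s}$. So the set of times where it is at most $c$, and the set of times where it is at least $c$, are both $k$-thick at $n+1$. Apply Lemma~\ref{l:comp} to $M$ with level $c$, and to $1-M$ with level $1-c$. Adding the two bounds gives
\begin{equation}\label{e:short}
\bE\Big[\big|\bE[f(\xi^{(n+L)})\mid\cG_n]-c\big|\Big]\leqslant2\delta_k\qquad\text{for }n<L.
\end{equation}

\emph{Step 2: a submartingale.} For $j\in\N$ and a word $y\in(\ii{-R,R}^d)^j$, define a function on $\cX$ by
\[
F_y(x)=\one_{(x_0,\dots,x_{j-1})=y}\,\big(f(\vartheta^{j+L}x)-c\big).
\]
Summing over the finitely many words of length $j$, set
\[
D_{t,j}=\sum_y\big|\bE[F_y(\xi^{(t)})\mid\cG_t]\big|\in[0,1],\qquad\psi_j=\min\Big\{1,\sum_y|\Phi_{F_y}|\Big\}.
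\]
Then $D_{t,j}=\psi_j(\eta_{Z_t})$ when $Z_t$ is marked. The quantity in the proposition is at most $\bE[D_{0,n}]$.

If $y$ consists of a letter $y_0$ followed by a word $y'$, then $F_y(\xi^{(t)})=\one_{\xi_t=y_0}F_{y'}(\xi^{(t+1)})$. Since $\xi_t$ is $\cG_{t+1}$-measurable, for $j\geqslant1$ we get
\[
D_{t,j}\leqslant\sum_{y_0,y'}\bE\Big[\one_{\xi_t=y_0}\big|\bE[F_{y'}(\xi^{(t+1)})\mid\cG_{t+1}]\big|\ \Big|\ \cG_t\Big]=\bE[D_{t+1,j-1}\mid\cG_t].
\]
So $(D_{t,n-t})_{0\leqslant t\leqslant n}$ is a submartingale for each $n$. For $n<L$, \eqref{e:short} yields
\begin{equation}\label{e:short2}
\bE[D_{0,n}]\leqslant\bE[D_{n,0}]\leqslant2\delta_k.
\end{equation}

\emph{Step 3: larger scales.} Let $\mu_j$ be a median of $\psi_j$, and set $c_i=\max_{j<L_i}\mu_j$. By \eqref{e:short2} and \eqref{e:back} with level $0$, we have $c_k\leqslant4\delta_k/q$.

Let $i\geqslant k$ and $L_i\leqslant n<L_{i+1}$. For every $t\in I_i(n-L_i+1)$ we have $0\leqslant n-t<L_i$, and hence $\mu_{n-t}\leqslant c_i$. Lemma~\ref{l:comp} at scale $i$, applied to $(D_{t,n-t})_t$, gives
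\[
\bE[(D_{0,n}-c_i)^+]\leqslant\delta_i.
\]
By \eqref{e:back}, $\mu_n\leqslant c_i+2\delta_i/q$. Taking the maximum over $n$, we find $c_{i+1}\leqslant c_i+2\delta_i/q$. Therefore, for $L_i\leqslant n<L_{i+1}$,
\[
\bE[D_{0,n}]\leqslant c_i+\delta_i\leqslant\frac4q\delta_k+\frac2q\sum_{j=k}^i\delta_j\leqslant\frac12\Delta(L_k).
\]
Together with \eqref{e:short2}, this covers all $n$.
\end{proof}

\begin{corollary}\label{c:mix}
For all $t\geqslant0$, $n\geqslant1$, $A\in\sigma(\xi_s:s<t)$ and $B\in\sigma(\xi_s:s\geqslant t+n)$,
\begin{equation}\label{e:alpha}
|\bP(A\cap B)-\bP(A)\bP(B)|\leqslant\Delta(n).
\end{equation}
Moreover, there is a shift-invariant probability $\nu$ on $\cX$ such that
\begin{equation}\label{e:tv}
\sup_{B}|\bP(\xi^{(n)}\in B)-\nu(B)|\leqslant\Delta(n),
\end{equation}
and \eqref{e:alpha} also holds for the coordinate process under $\nu$.
\end{corollary}

\begin{proof}
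Let $L_k\leqslant n<L_{k+1}$ and write $\one_B=f(\xi^{(t+L_k)})$. Proposition~\ref{p:mix} bounds both $|\bP(A\cap B)-c\,\bP(A)|$ and $|\bP(B)-c|$ by $\Delta(n)/2$. This gives \eqref{e:alpha}.

The proposition also shows that, for any measurable $f:\cX\to[0,1]$, the numbers $\bE[f(\xi^{(j)})]$ with $j\geqslant L_k$ are all within $\Delta(L_k)$ of each other. So the laws of $\xi^{(j)}$ form a Cauchy sequence in total variation. Their limit $\nu$ is shift-invariant and satisfies \eqref{e:tv}. For the last claim, apply \eqref{e:alpha} to events shifted by $j$ and let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

If $\eps(r)\leqslant Cr^{-\alpha}$, then \eqref{e:delta} with $\theta=9^{-\alpha}/2$ gives $\delta_k\leqslant CL_k^{-\alpha}$. Hence $\Delta(n)\leqslant Cn^{-\alpha}$, and item 3 follows from \eqref{e:alpha}. Below, $\xi_j$ also denotes the coordinates under $\nu$.

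\subsubsection{Law of large numbers}

The measure $\nu$ is mixing, hence ergodic. Let $v=\E_\nu[\xi_0]$. The set of sequences in $\cX$ whose averages converge to $v$ is shift-invariant and has $\nu$-measure one. By \eqref{e:tv}, $\bP(X_t/t\to v)\geqslant1-\Delta(n)$ for every $n$. This proves item 1.

\subsubsection{Non-degeneracy}

From now on assume $\sum_r\eps(r)<\infty$, so that $\sum_jL_j\eps(L_j)<\infty$. By \eqref{e:delta} with $\theta=1/18$,
\begin{equation}\label{e:summable}
\sum_n\Delta(n)\leqslant C\sum_kL_k\delta_k\leqslant C\Big(1+\sum_jL_j\eps(L_j)\Big)<\infty.
\end{equation}
Extend $\nu$ to a stationary law on two-sided sequences. Recall that two variables bounded by $1$ have covariance at most four times the strong mixing coefficient of their $\sigma$-algebras. So the series
\[
\Gamma=\sum_{j\in\Z}\E_\nu\big[(\xi_0-v)(\xi_j-v)^{\mathsf T}\big]
\]
converges absolutely. For $e\in\R^d$ let $Y_j=e\cdot(\xi_j-v)$ and $S_n=\sum_{j=0}^{n-1}Y_j$. Then $\E_\nu[S_n^2]/n\to e\cdot\Gamma e$. The next two lemmas show that $\Gamma$ is positive definite. The first is the $L^1$ form of Gordin's martingale argument \cite{Gordin,EJ}.

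\begin{lemma}
If $e\cdot\Gamma e=0$, then $(S_n)$ is tight under $\bP$.
\end{lemma}

\begin{proof}
We first work under $\nu$. Let $\mathcal H_i=\sigma(\xi_j:j<i)$. The covariance bound gives $\|\E_\nu[Y_{i+n}\mid\mathcal H_i]\|_1\leqslant C\Delta(n)$. By \eqref{e:summable}, the series $G_i=\sum_{j\geqslant i}\E_\nu[Y_j\mid\mathcal H_i]$ converges in $L^1$. The variables $V_i=Y_i+G_{i+1}-G_i$ are stationary martingale differences, and
\[
S_n=\sum_{i=0}^{n-1}V_i+G_0-G_n.
\]
Since $e\cdot\Gamma e=0$, we get $\E_\nu|\sum_{i=0}^{n-1}V_i|=o(\sqrt n)$. Burkholder's weak-type inequality \cite{Burkholder} states that martingale differences satisfy, for $\lambda>0$,
\[
\lambda\,\nu\Big(\sum_{i=0}^{n-1}V_i^2>\lambda^2\Big)\leqslant3\E_\nu\Big|\sum_{i=0}^{n-1}V_i\Big|.
\]
Thus $n^{-1}\sum_{i=0}^{n-1}\min(V_i^2,1)\to0$ in probability. Taking expectations gives $V_0=0$ almost surely. So $S_n=G_0-G_n$ is tight under $\nu$. Finally, \eqref{e:tv} gives, for $n\geqslant j\geqslant1$,
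\[
\bP(|S_n|>b)\leqslant\Delta(j)+\nu(|S_{n-j}|>b-Cj).
\]
Choosing first $j$ and then $b$ large proves tightness under $\bP$.
\end{proof}

\begin{lemma}
If $e\neq0$, then $(S_n)$ is not tight under $\bP$.
\end{lemma}

\begin{proof}
Otherwise there is $b>0$ such that $\bP(|S_j|>b)<q/4$ for all $j$. Let $\varphi_j=\Phi_F$ for $F=\one_{|S_j|>b}$. By \eqref{e:along} at time $0$, $\E[\varphi_j(\eta_0)\one_{\eta_0\in\cE_\star}]<q/4$. By Markov's inequality,
\[
\P\big(\eta_0\in\cE_\star,\ \varphi_j(\eta_0)\leqslant\tfrac12\big)\geqslant q/2.
\]
Fix $\ell$ with $\ell|e|>2b$. Choose $k$ so large that the bound in Proposition~\ref{p:hit}, for this $\ell$, is at most $1/2$. Let $n=L_k-1$. Define a trap system by
\[
\cE_{(x,t)}=\cE_\star\cap\{\varphi_{n-t}\leqslant\tfrac12\}\qquad\text{if }t\in\ii{0,n}\text{ and }|e\cdot(x-tv)|>2b,
\]
and $\cE_{(x,t)}=\emptyset$ otherwise. For each $t$, every ball of radius $\ell$ contains a point $x$ with $|e\cdot(x-tv)|>2b$. So all times of $\ii{0,n}$ are $\ell$-active, and the walk hits $\Sigma$ with probability at least $1/2$.

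Let $\tau$ be the first $t\leqslant n$ such that $|S_t|>2b$ and $\bP(|S_n-S_t|>b\mid\cG_t)\leqslant1/2$, with $\tau=\infty$ if there is none. This is a stopping time. By \eqref{e:along}, both conditions hold when $Z_t\in\Sigma$, so $\bP(\tau\leqslant n)\geqslant1/2$. Therefore
\[
\bP(|S_n|>b)\geqslant\sum_{t=0}^n\bP(\tau=t,\ |S_n-S_t|\leqslant b)\geqslant\frac12\bP(\tau\leqslant n)\geqslant\frac14,
\]
which contradicts the choice of $b$.
\end{proof}

\subsubsection{Central limit theorem}

We use the following theorem of Oodaira and Yoshihara \cite{OY}. Let $(Y_j)$ be a strictly stationary, bounded, centered real sequence with summable strong mixing coefficients, and suppose that $\sigma^2=\sum_{j\in\Z}\E[Y_0Y_j]>0$. Then $(S_{\lfloor nt\rfloor}/(\sigma\sqrt n))_{t\in[0,1]}$ converges in distribution to standard Brownian motion.

By \eqref{e:summable} and the two lemmas, this applies under $\nu$ for every $e\neq0$. Hence the rescaled $\R^d$-valued partial sum processes are tight, and their limit points are continuous. By the Cram\'er--Wold device, the increment of a limit point over $[s,t]$ has law $\mathcal N(0,(t-s)\Gamma)$. By \eqref{e:alpha}, its increments over intervals at positive distance from each other are independent. By continuity, the same holds for adjacent intervals. So the limit is Brownian motion with covariance $\Gamma$.

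It remains to pass from $\nu$ to $\bP$. Let $j=\lceil n^{1/4}\rceil$. Replacing $\xi^{(0)}$ by $\xi^{(j)}$ changes the rescaled path by at most $Cj/\sqrt n$ in sup norm. By \eqref{e:tv}, the law of $\xi^{(j)}$ is within $\Delta(j)$ of $\nu$. Both errors tend to $0$, which proves item 2. \qed

\section{Examples}\label{s:examples}

In the applications below, $X$ is any finite-range walk satisfying \eqref{e:ell}, and $d\geqslant1$ is arbitrary.

\subsection{Markov environments and kinetically constrained models}

Let $(\zeta_t)_{t\in\Z}$ be a stationary Markov chain on a configuration space $S_0^{\Z^d}$, whose law is invariant under spatial shifts. Let $\omega_{(x,t)}$ be a fixed measurable function of $\zeta_t(x+\cdot)$, not necessarily local. Set
\[
\eps_\zeta(r)=\sup\big\{|\P(A\cap B)-\P(A)\P(B)|:A\in\sigma(\zeta_s:s\leqslant0),\ B\in\sigma(\zeta_s:s\geqslant r)\big\}.
\]

\begin{application}\label{app:markov}
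Theorem~\ref{t:main} applies to this environment with $\eps=\eps_\zeta$.
\end{application}

\begin{proof}
Take $\eta_{(x,t)}=\zeta_t(x+\cdot)$ and $\cE_\star=\cE=S_0^{\Z^d}$. Then $q=1$ and $\eta$ decouples at rate $\eps_\zeta$. Let $z=(x,t)$ and let $W$ be bounded and $\cF_z^+$-measurable. The Markov property gives $\E[W\mid\zeta_s,s\leqslant t]=\E[W\mid\eta_z]$. Since $\sigma(\eta_z)\subseteq\cF_z^-\subseteq\sigma(\zeta_s:s\leqslant t)$, Definition~\ref{d:rmp} holds.
\end{proof}

Suppose that the dynamics has a spectral gap $\lambda>0$, meaning that its semigroup at time $t$ contracts centered $L^2$ functions by $e^{-\lambda t}$. Then $\eps_\zeta(r)\leqslant e^{-\lambda r}$ by the Cauchy--Schwarz inequality, and all conclusions of Theorem~\ref{t:main} hold. The East model has a positive spectral gap at every density $p\in(0,1)$ \cite{AD,CMRT}. So the functional central limit theorem holds on the stationary East model, observed at integer times, for all parameters. This answers the question in \cite[Section 6]{ABBT}. The same applies to every translation-invariant kinetically constrained model with a positive gap.

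\begin{remark}[Continuous time]
Let $(\zeta_t)_{t\in\R}$ be a stationary, translation-invariant particle system with gap $\lambda$. Let $\tilde X$ jump from $x$ to $x+y$ at rate $c(y,\zeta_t(x+\cdot))$, for $0<|y|\leqslant R$. Assume that the total rate is at most $\bar c$ and that the rates with $|y|=1$ are bounded away from $0$. Then $\tilde X_t/t$ converges a.s.\ to a constant $v$, and $(\tilde X_t-tv)/\sqrt t$ converges in law to a centered Gaussian vector.

Indeed, take an independent Poisson process $T_1<T_2<\cdots$ of rate $\Lambda\geqslant2\bar c$, with counting function $N_t$. Keep each point with probability $\bar c/\Lambda$, and at kept points let $\tilde X$ jump by $y$ with probability $c(y,\cdot)/\bar c$. The chain $(\zeta_{T_n})$ is stationary, and its kernel contracts centered $L^2$ functions by $\Lambda/(\Lambda+\lambda)$. So Application~\ref{app:markov} applies to $X_n=\tilde X_{T_n}$, where $T_0=0$. Since $\tilde X_t=X_{N_t}$, the law of large numbers follows, and
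\[
\bE\big|\tilde X_t-X_{\lfloor\Lambda t\rfloor}\big|\leqslant\frac{R\bar c}\Lambda\,\bE\big|N_t-\lfloor\Lambda t\rfloor\big|\leqslant\frac{R\bar c}\Lambda\big(\sqrt{\Lambda t}+1\big).
\]
Thus, as $t\to\infty$, the law of $(\tilde X_t-tv)/\sqrt t$ is eventually within $C\Lambda^{-1/2}$ of a centered Gaussian law $\mathcal N_\Lambda$, in the bounded Lipschitz metric. The laws $\mathcal N_\Lambda$ are therefore Cauchy as $\Lambda\to\infty$, and their limit is the required Gaussian law.
\end{remark}

\subsection{Finitary factors of i.i.d.}

We treat a class slightly larger than finitary factors, in which a variable may also make itself visible from far away. Let $(V_w)_{w\in\Z^{d+1}}$ be i.i.d. Give each site a \emph{reach} $a_w=a(V_w)\in\N$, with $\P(a_0=0)>0$. The \emph{view from $z$ with radius $n$} is the collection of pairs $(w,V_w)$ with $|w-z|\leqslant\max(n,a_w)$.

Let $\omega$ and $\rho$ be translation-equivariant measurable functions of $V$, with $\rho_z\in\N$ almost surely. We assume that, for each $n$, the event $\{\rho_z\leqslant n\}$ and the value of $\omega_z$ on this event are measurable functions of the view from $z$ with radius $n$. When $a\equiv0$, this says that $\omega$ is a finitary factor of i.i.d.\ with coding radius $\rho$. Set $m_z=\max(a_z,\rho_z)$.

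\begin{application}\label{app:ffiid}
If $\E[m_0^{d+1}\log(2+m_0)]<\infty$, the law of large numbers holds. If $\E[m_0^{d+2}]<\infty$, the functional central limit theorem holds with positive definite covariance.
\end{application}

The case $a\equiv0$ answers the question on finitary factors in \cite[Section 6]{ABBT}. We assume $\E[m_0^{d+1}]<\infty$ throughout the proof.

\subsubsection{Construction of $\eta$}

We start with the coin trick of \cite{CZ}. Declare each site \emph{free} with probability $3^d\kappa/2$, independently of everything else. At a free site let the walk jump uniformly in $\ii{-1,1}^d$. At any other site $z$ let it use the kernel
\[
\frac{p(\omega_z,y)-\frac\kappa2\one_{|y|\leqslant1}}{1-3^d\kappa/2}.
\]
No space-time site is visited twice, so the annealed law of the walk is unchanged. The new walk satisfies \eqref{e:ell} with $\kappa/2$. We include the coin of $z$ in $V_z$, and at free sites we set $\rho_z=0$ and give $\omega_z$ a new special value. The new environment belongs to the same class, and no radius has increased.

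Say that a site $(y,s)$ is \emph{below $t$} if $s<t$, and \emph{above $t$} otherwise. A site $w$ \emph{crosses $t$} if $B(w,\rho_w)$ contains sites on both sides of $t$. For $z=(x,t)$, write $C_z=C_z^-\cup C_z^+$. Let $Q_z$ be the event that there are no sites $w\in\Z^{d+1}$ and $w'\in C_z$, on opposite sides of $t$, with $|w-w'|\leqslant a_w$. We take $\cE=\{0,1\}$, $\cE_\star=\{1\}$ and
\[
\eta_z=\one\{Q_z\text{ holds and no site of }C_z\text{ crosses }t\}.
\]
Let $w'=(y',s')\in C_z$, and let $w$ be on the other side of $t$. We will use the elementary facts
\begin{equation}\label{e:geom}
|w'-z|\leqslant R|s'-t|,\qquad|s'-t|\leqslant|w-w'|,\qquad|w-z|\leqslant(R+1)|w-w'|.
\end{equation}
Also, if $w'$ crosses $t$, then $\rho_{w'}\geqslant|s'-t|$.

\subsubsection{Properties of $\eta$}

\begin{lemma}
We have $\P(\eta_0=1)>0$.
\end{lemma}

\begin{proof}
By \eqref{e:geom}, $Q_0$ holds if every $w$ satisfies $a_w=0$ or $(R+1)a_w<|w|$. These conditions are independent, each has positive probability, and their failure probabilities are summable. So $\P(Q_0)>0$.

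Let $\bar\rho$ denote the radii before the coin trick. Choose a finite set $D$ such that $\sum_{w\notin D}\P(R\bar\rho_w\geqslant|w|)<\P(Q_0)$. With positive probability, $Q_0$ holds and $R\bar\rho_w<|w|$ for all $w\notin D$. Then no site of $C_0\setminus D$ crosses $0$. Independently, with positive probability, all sites of $D$ are free and so do not cross $0$.
\end{proof}

For the Markov property we follow the idea of \cite{SZ} and constrain the coding radii only at the sites that the walk actually visits.

\begin{lemma}
The Random Markov Property along the walk holds.
\end{lemma}

\begin{proof}
Let $\iota_t$ be the indicator that $Q_{Z_t}$ holds and that none of the sites $Z_s$, $s\geqslant0$, crosses $t$. Let $\cG_t=\sigma(X_s,\iota_s:s\leqslant t)$, a finite $\sigma$-algebra. The whole trajectory lies in $C_{Z_t}$, so $\eta_{Z_t}=1$ implies $\iota_t=1$. It thus suffices to show that $\bE[F(\xi^{(t)})\mid A]$ has the same value for all $t$ and all atoms $A\subseteq\{\iota_t=1\}$ of $\cG_t$ with positive probability.

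Such an atom prescribes an allowed path $\gamma$, ending at $z=(\gamma_t,t)$, and the values of $\iota_u$ for $u<t$. It is the intersection of $Q_z$ with the following conditions:
\begin{enumerate}
\item[(i)] $X\sim\gamma$, and none of the sites $(\gamma_s,s)$, $s<t$, crosses $t$;
\item[(ii)] the walk started from $z$ and driven by $U_t,U_{t+1},\dots$ visits no site that crosses $t$;
\item[(iii)] the variables $\iota_u$, $u<t$, take the prescribed values.
\end{enumerate}
Call \emph{lower} the variables $V_w$ with $w$ below $t$ and $U_s$ with $s<t$. Call the others \emph{upper}. The event $Q_z$ constrains each $a_w$ separately, so it is the intersection of a lower event and an upper event.

For $w'\in C_z$, let $n(w')$ be the largest $n$ such that $B(w',n)$ lies on one side of $t$. On $Q_z$, the view from $w'$ with radius $n(w')$ contains only sites on the side of $w'$. This view determines whether $w'$ crosses $t$ and, if it does not, the values of $\rho_{w'}$ and $\omega_{w'}$. Hence, on $Q_z$, condition (i) is decided by the lower variables. Following the walk step by step, we see likewise that condition (ii), and the sequence of steps when it holds, are decided by the upper variables.

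Now assume $Q_z$, (i) and (ii), and let $u<t$. The sites $Z_s$ with $s\geqslant t$ have their balls above $t$, so they do not cross $u$. A site $w$ above $t$ cannot violate $Q_{(\gamma_u,u)}$, because $C^-_{(\gamma_u,u)}\subseteq C_z^-$ and it would then violate $Q_z$. So $\iota_u$ is determined by the radii of the sites $(\gamma_s,s)$, $s<t$, and the reaches of the sites below $t$. Thus (iii) is decided by the lower variables.

We conclude that $\one_AF(\xi^{(t)})=G^-G_F^+$, where $G^-$ is a function of the lower variables that does not involve $F$, and $G_F^+$ is a function of the upper variables. Up to translation by $z$, the function $G_F^+$ is the same for all $t$ and $A$. By independence, $\bE[F(\xi^{(t)})\mid A]=\bE[G_F^+]/\bE[G_1^+]$, which depends on neither $t$ nor $A$.
\end{proof}

\begin{lemma}
The field $\eta$ decouples at rate $\eps(r)=C\E[m_0^{d+1}\one_{m_0>r/5}]$.
\end{lemma}

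\begin{proof}
To compute $\eta_z$, with $z=(x,t)$, one tests each $w'=(y',s')\in C_z$. The test checks that $w'$ is not reached from the other side of $t$, and that it does not cross $t$. The second check uses a view of radius at most $|s'-t|$. Define $\eta'_z$ by testing only the sites with $|s'-t|\leqslant r/5$, and by ignoring in the test of $w'$ all sites at distance more than $r/5$ from $w'$. Then $\eta'_z$ depends only on variables at times within $2r/5$ of $t$. So the restrictions of $\eta'$ to two boxes with separation at least $r$ are independent.

If $\eta_z\neq\eta'_z$, then an untested site of $C_z$ crosses $t$, or an untested site of $C_z$ is reached from the other side, or a tested site is reached from distance more than $r/5$. In each case \eqref{e:geom} gives a site $w$ with $m_w>r/5$ and $|w-z|\leqslant(R+1)m_w$.

Consider a box as in Definition~\ref{d:dec} and fix a point $z_0$ in it. All its points are within $(2R+1)r$ of $z_0$. So the probability that $\eta\neq\eta'$ somewhere in the box is at most
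\[
\sum_w\P\big(m_w>r/5,\ |w-z_0|\leqslant(11R+6)m_w\big)\leqslant C\E[m_0^{d+1}\one_{m_0>r/5}].
\]
Replacing $\eta$ by $\eta'$ in both boxes, and then back again, costs at most four times this amount.
\end{proof}

For this rate, $\sum_r\eps(r)/r\leqslant C\E[m_0^{d+1}\log(2+m_0)]$ and $\sum_r\eps(r)\leqslant C\E[m_0^{d+2}]$. Application~\ref{app:ffiid} now follows from Theorem~\ref{t:main}.

\subsection{Boolean percolation and Gaussian fields}

Consider Euclidean balls in $\R^{d+1}$ centered at a unit-rate Poisson process, with i.i.d.\ radii that exceed $r$ with probability at most $Cr^{-\beta}$. Let $\omega_z$ indicate whether $z$ is covered.

\begin{application}
On Boolean percolation, the law of large numbers holds for $\beta>d+1$ and the functional central limit theorem for $\beta>d+2$.
\end{application}

The corresponding conditions in \cite{ABBT} are $\beta>2d+3$ and $\beta>2d+4$.

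\begin{proof}
Let $V_w$ record the balls centered in $w+[0,1)^{d+1}$, translated by $-w$. Let $a_w=0$ if there are none. Otherwise let $a_w$ be one plus their largest radius, rounded up. Then $\P(a_0>r)\leqslant Cr^{-\beta}$, and Application~\ref{app:ffiid} applies with $\rho\equiv0$.
\end{proof}

Next let $(V_w)$ be i.i.d.\ standard Gaussian variables. Let $\phi:\Z^{d+1}\to\R$ be a non-zero function with $|\phi(u)|\leqslant C(1+|u|)^{-\beta}$. For a level $h\in\R$, set
\[
G_z=\sum_w\phi(w-z)V_w,\qquad\omega_z=\one_{G_z>h}.
\]

\begin{application}
On this Gaussian environment, the law of large numbers holds for $\beta>2d+2$ and the functional central limit theorem for $\beta>2d+3$.
\end{application}

\begin{proof}
Fix a small $\delta>0$ and let $a_w=\lfloor|V_w|^{1/\delta}\rfloor$. This variable has all moments and vanishes with positive probability. Let $G_z^n$ be the part of the sum $G_z$ coming from the view from $z$ with radius $n$. A site $w$ outside this view satisfies $|w-z|>n$ and $|V_w|\leqslant|w-z|^\delta$. Hence
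\[
|G_z-G_z^n|\leqslant r_n:=\sum_{|u|>n}|\phi(u)|\,|u|^\delta\leqslant C(1+n)^{d+1+\delta-\beta}.
\]
Let $\rho_z$ be the first $n$ with $|G_z^n-h|>r_n$. The view with this radius determines $\omega_z$. Since $G_0$ has a bounded density, $\P(\rho_0>n)\leqslant\P(|G_0-h|\leqslant2r_n)\leqslant Cr_n$. So $\rho_0$ has all moments of order less than $\beta-d-1-\delta$, and Application~\ref{app:ffiid} concludes the proof.
\end{proof}

\subsection{Optimality: proof of Theorem~\ref{t:sharp}}

The example is constant in space, and is in the spirit of the slowly mixing chains of Davydov \cite{Davydov}. Take $R=1$, $S=\{-1,0,1\}$ and $p(s,y)=3^{-d}(1+sy_1/2)$. This kernel satisfies \eqref{e:ell}, and its mean is $(s/3,0,\dots,0)$.

Let $(H_s)_{s\in\Z}$ be i.i.d.\ in $\N$ with $\P(H_0>j)=(\eps(j)-\eps(j+1))/2$. This defines a distribution because $\eps$ is convex. Say that a time $t$ is \emph{covered} if $s\leqslant t<s+H_s$ for some $s$. Let $A_r$ be the event that $s+H_s>r$ for some $s\leqslant0$. It is a union of independent events whose probabilities add up to $\eps(r)/2$, so
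\begin{equation}\label{e:Ar}
\eps(r)/4\leqslant1-e^{-\eps(r)/2}\leqslant\P(A_r)\leqslant\eps(r)/2.
\end{equation}
In particular each time is uncovered with probability at least $1/2$. By ergodicity, the maximal intervals of covered times, which we call \emph{runs}, are finite. Attach an independent fair sign to each time. Let $\omega_{(x,t)}=0$ if $t$ is uncovered, and otherwise let it be the sign of the first time of the run containing $t$. Let $\eta_{(x,t)}$ indicate that $t$ is uncovered.

The $\sigma$-algebra $\cF^-_{(x,t)}$ depends only on the variables with index at most $t$. When $t$ is uncovered, the environment from time $t$ on coincides with a function of the variables with index greater than $t$. So Definition~\ref{d:rmp} holds. Outside $A_r$, the field $\eta$ from time $r$ on coincides with the field built from $(H_s)_{s>0}$ alone, which is independent of $\eta$ up to time $0$. So the decoupling error is at most $2\P(A_r)\leqslant\eps(r)$.

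Let $\Theta_n=\sum_{t=0}^{n-1}\omega_{(0,t)}$. The first coordinate of $X_n$ equals $\Theta_n/3$ plus a martingale of variance at most $n$. Given $(H_s)$, the variable $\Theta_n$ is a weighted sum of independent signs. Its conditional variance $W_n$ is the sum of the squared sizes of the intersections of the runs with $\ii{0,n-1}$. This is at least the number of fully covered intervals contained in $\ii{0,n-1}$. On $A_j$ the interval $\ii{0,j}$ is fully covered. The ergodic theorem and \eqref{e:Ar} thus give, almost surely,
\[
\liminf_{n\to\infty}\frac{W_n}n\geqslant\sum_{j\geqslant0}\P(A_j)=\infty.
\]
The conditional fourth moment of $\Theta_n$ is at most $3W_n^2$. By the Paley--Zygmund inequality and symmetry, each of the two events $\{\pm\Theta_n\geqslant\sqrt{W_n}/2\}$ has probability at least $3/32$. Hence $(X_n-x_n)/\sqrt n$ is not tight for any sequence $(x_n)$.

For $\eps\equiv1$, toss one fair coin to choose between $(\omega,\eta)\equiv(0,1)$ and $(\omega,\eta)\equiv(1,0)$. All the required properties hold, and the speed is $0$ or $(1/3,0,\dots,0)$ according to the coin. \qed

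\section{Open problems}\label{s:open}

\paragraph{Decoupling alone}
The Random Markov Property is what ensures that the level sets of conditional probabilities decouple. Does Theorem~\ref{t:main} remain true if one only assumes that $\omega$ itself decouples fast enough?

\paragraph{Quenched limits}
Our results are annealed. The hypotheses allow environments that are constant in space, for which a quenched central limit theorem centered at $tv$ can fail. Which additional spatial decoupling would give a quenched version, for instance on the East model?

\paragraph{Very slow decoupling}
Theorem~\ref{t:sharp} settles the threshold for the law of large numbers only among power laws. Can the condition $\sum_r\eps(r)/r<\infty$ be replaced by $\eps(r)\to0$?

\end{document}
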